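\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\calo}{\mathcal O}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{A topological obstruction to symplectic resolutions of
O'Grady's moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

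\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Stable sheaves on a $K3$ surface are parametrized by holomorphically
symplectic manifolds, as S.~Mukai discovered in \cite{Mu}. Adding the
strictly semistable sheaves makes these manifolds compact, but usually
singular. K.~O'Grady \cite{OG} studied the spaces so obtained for rank
$2$, $c_1=0$ and $c_2=2k$. For $k=2$ he found a symplectic resolution,
which turned out to be a new hyperk\"ahler manifold. For $k\geq3$ he
conjectured that there is none.

D.~Kaledin and M.~Lehn \cite[Theorem 2.3]{KL} proved the conjecture in
a local form: even a small analytic neighborhood of a most singular
point has no projective symplectic resolution. They establish a
formality theorem by twistor methods, use it to describe the
singularity through nilpotent orbits, and show that an involution
which would have to lift to the resolution acts as a flop. An
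independent proof of the conjecture, by J.~Choy and Y.-H.~Kiem
\cite{CK}, computes with the stringy $E$-function on Kirwan's
desingularization.

The simplest earlier argument known to us is that of Kaledin, Lehn and
Ch.~Sorger \cite{KLS}, which also covers many other moduli spaces. It
plays two facts against each other. The exceptional set of a
resolution must contain a divisor, because the singularities are
factorial. It cannot contain one, because symplectic resolutions are
semismall \cite{Ka,Na}. Most of the work goes into factoriality, which
takes a Luna slice, the Kuranishi map, dimension estimates on the
tangent cone, Grothendieck's theorem on complete intersections, and a
descent to the quotient. G.~Bellamy and T.~Schedler \cite{BS} give a
short treatment along the same lines for linear Hamiltonian
reductions; to apply it to sheaves one needs the local model first.

\bigskip

In this paper we keep the two-step plan of \cite{KLS}, but prove both
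steps without determining anything about the local rings of the moduli
space. For the first step, we write down a two-parameter family of
subsheaves of $\calo_S^{\oplus2}$ whose symmetries are two
anticommuting matrices. It gives a real $2$-torus in the stable locus
which cannot be filled there by a solid torus. In a resolution it can
be filled, and a solid torus, having real dimension $3$, can be pushed
off any analytic set of complex codimension $2$. So there is an
exceptional divisor. For the second step, we note that along this
divisor the Mukai form is the sum of the forms attached to two
families of sheaves of rank one. Its rank is then too small.

Thus formality, factoriality and semismallness all disappear from the
proof. What remains in use is the GIT construction of the moduli
space, the construction of Mukai's form, and basic complex analysis
and topology. The resolution need not be projective, and the
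polarization need not be generic.

\bigskip

Several of the ingredients have a history. The nontrivial projective
bundle on a torus defined by anticommuting matrices is classical, and
is known in gauge theory as an 't~Hooft twist \cite{tH}. Its algebraic
counterpart is a ramified quaternion algebra. Ramified cyclic algebras
were used by I.~Biswas, A.~Hogadi and Y.~Holla \cite{BHH} to show that
the Brauer class on the moduli space of stable bundles on a curve does
not extend to a resolution; see also D.~Saltman \cite{Sa} for generic
matrices, and P.~Belmans, G.~Petrella and S.~Torres \cite{BPT} for
quivers. Our first step is a local and topological version of that
idea. We have not seen it applied to symplectic resolutions. In the
second step, the device of extending the Mukai form by means of a
family of semistable sheaves is O'Grady's \cite[Part I, \S1.9]{OG}.

\section{Main results}

Let $S$ be a complex projective $K3$ surface with an arbitrary
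polarization $H$, and let $k\geq2$. Write $\M=\M_S(k)$ for the moduli
space of Gieseker semistable sheaves on $S$ of rank $2$ with $c_1=0$
and $c_2=2k$. We regard it as a reduced complex space. By \cite{Mu},
the Zariski open set $\M^s\subset\M$ of stable sheaves is smooth of
dimension $4c_2-6=8k-6$ and carries an algebraic symplectic form
$\Omega$.

Fix a subscheme $\z\subset S$ of length $k$, and let $U\subset\M$ be
any neighborhood, open in the analytic topology, of the point
$$
m=[\I_\z\oplus\I_\z].
$$
The choice $U=\M$ is allowed. A {\em resolution} is a proper
bimeromorphic holomorphic map $\rho:X\to U$ from a complex manifold.
We put
$$
Z=\rho^{-1}(U\setminus\M^s).
$$
Connected components of $X$ contained in $Z$, should there be any,
play no role, and we always discard them. Then $Z$ is a nowhere dense
analytic subset, and $\dim X=8k-6$. The resolution is {\em compatible
with $\Omega$} if $\rho^*\Omega$ extends from $X\setminus Z$ to a
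non-degenerate holomorphic form on $X$.

\begin{prop}\label{divisor}
If a resolution $\rho:X\to U$ is an isomorphism over $U\cap\M^s$, then
$Z$ contains a hypersurface of $X$.
\end{prop}

\begin{prop}\label{rank}
For every resolution $\rho:X\to U$, the form $\rho^*\Omega$ extends to
a holomorphic $2$-form $\omega$ on $X$. If $D\subset Z$ is an
irreducible hypersurface of $X$, then the restriction of $\omega$ to
the smooth part of $D$ has rank at most $4k$.
\end{prop}

A symplectic form on $X$ has rank $8k-8$ on every hypersurface. For
$k=2$ this equals $4k$, which leaves room for O'Grady's resolution.
For larger $k$ we obtain the following.

\begin{theorem}\label{main}
Let $k\geq3$. Then no open neighborhood $U$ of $m$ has a resolution
compatible with $\Omega$, projective or otherwise. Moreover, no
resolution of $\M_S(k)$ carries a holomorphic symplectic form.
\end{theorem}

This contains \cite[Theorem 2.3]{KL}, since the space $U_m$ in that
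theorem is by definition a small neighborhood of $m$. Its description
as a double cover in \cite[Proposition 2.2]{KL} is a separate result,
which we neither use nor reprove.

The torus is constructed in Section~\ref{family.sec}. In
Section~\ref{res.sec} we prove Proposition~\ref{divisor} and deduce
the Theorem. The proof of Proposition~\ref{rank} is left to
Section~\ref{form.sec}.

\section{An explicit deformation of the most degenerate
sheaf}\label{family.sec}

\subsection{Generalities on the moduli space.}\label{git}
We recall the construction of $\M$ from \cite[\S4.3]{HL}. Fix $n\gg0$.
For every semistable sheaf $E$ with our invariants, $E(n)$ is globally
generated and has no higher cohomology. The pairs $(E,\beta)$, where
$\beta:\C^N\to H^0(E(n))$ is an isomorphism, are parametrized up to
isomorphism by an open subscheme $R$ of a Quot scheme. The group
$PGL(N)$ acts on $R$ by $(E,\beta)\cdot g=(E,\beta g)$. The scheme $R$
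is the GIT-semistable locus of its projective closure, and
$$
q:R\to\M,\qquad (E,\beta)\mapsto[E],
$$
is the GIT quotient. We need two properties of $q$.
\begin{enumerate}
\item[(a)] Over $\M^s$, it is a principal $PGL(N)$-bundle
\cite[Corollary 4.3.5]{HL}.
\item[(b)] There is a compact set $K\subset R$ with $q(K)=\M$. As for
any projective GIT quotient, the zero set of the moment map will do,
by the Kempf--Ness theorem \cite[Theorem 8.3]{MFK}.
\end{enumerate}

\subsection{The family.}
Reduced subschemes are dense in the Hilbert scheme $S^{[k]}$, and $U$
is open. Moving $m$ inside $U$, we may therefore assume that $\z$
consists of distinct points $z_1,\dots,z_k$. Let $\Delta$ be the unit
disc. Choose injective holomorphic maps $u,v:\Delta\to S$ with
$u(0)=z_1$ and $v(0)=z_2$, whose images are disjoint and avoid
$z_3,\dots,z_k$. For $(x,y)\in\Delta^2$, let
$E_{x,y}\subset\calo_S^{\oplus2}$ be the sheaf of pairs $(f,g)$ such
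that
\begin{equation}\label{family}
\begin{aligned}
f(u(x))&=g(u(-x))=0,\\
(f+g)(v(y))&=(f-g)(v(-y))=0,\\
f(z_i)&=g(z_i)=0\qquad(3\leq i\leq k).
\end{aligned}
\end{equation}
This is a flat family, since locally on $S\times\Delta^2$ it is a sum
of two ideal sheaves of graphs of maps $\Delta^2\to S$. Its central
member is $E_{0,0}=\I_\z\oplus\I_\z$.

\begin{lemma}\label{stable}
The sheaf $E_{x,y}$ is semistable, and it is stable if $xy\neq0$.
\end{lemma}

\begin{proof}
It suffices to test the subsheaves $F=E_{x,y}\cap L$, where
$L\subset\calo_S^{\oplus2}$ is saturated of rank one. Such an $L$ is
invertible and has a nonzero map to $\calo_S$. So either $L$ and $F$
have negative degree, and there is nothing to check, or $L$ is spanned
by a constant vector $(a,b)\neq0$. In the latter case $F\cong\I_\w$,
where the reduced subscheme $\w$ consists of $z_3,\dots,z_k$ and of
those among the points
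$$
u(x),\quad u(-x),\quad v(y),\quad v(-y)
$$
for which the corresponding number $a$, $b$, $a+b$, $a-b$ is nonzero.
At most one of these four numbers vanishes. Hence $\w$ has at least
$k$ points, and at least $k+1$ if $xy\neq0$. Since the Hilbert
polynomial of $E_{x,y}$ is twice that of $\I_\z$, the claim follows.
\end{proof}

The involutions $A(f,g)=(g,f)$ and $B(f,g)=(f,-g)$ of
$\calo_S^{\oplus2}$ satisfy
$$
A(E_{x,y})=E_{-x,y},\qquad B(E_{x,y})=E_{x,-y},\qquad AB=-BA.
$$
They generate a group $\Gamma$ of order $8$, which acts on $\Delta^2$
by these sign changes, and compatibly on the vector bundle with fibers
$V_p=H^0(E_p(n))$, $p\in\Delta^2$. Trivialize this bundle near $0$ by
maps $\beta_p:V_0\to V_p$ with $\beta_0=\mathrm{id}$. Replacing
$\beta_p$ with the average
$\frac18\sum_{\gamma\in\Gamma}\gamma^{-1}\beta_{\gamma p}\gamma$, we
achieve $\gamma\beta_p=\beta_{\gamma p}\gamma$ for all $\gamma$. After
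shrinking and rescaling $\Delta$, we may assume that $\beta_p$ is
invertible and $[E_p]\in U$ for all $p\in\Delta^2$.

Identify $V_0$ with $\C^N$, so that $A$ and $B$ become anticommuting
involutions in $GL(N)$. Then $\varphi(p)=(E_p,\beta_p)$ defines a
holomorphic map $\varphi:\Delta^2\to R$ with
\begin{equation}\label{equiv}
\varphi(-x,y)=\varphi(x,y)\cdot A,\qquad
\varphi(x,-y)=\varphi(x,y)\cdot B.
\end{equation}
In particular, $q\circ\varphi$ is even in each variable. So there is a
holomorphic map
$$
\psi:\Delta^2\to U,\qquad \psi(x^2,y^2)=[E_{x,y}].
$$
By Lemma~\ref{stable}, we have $\psi(s,t)\in\M^s$ whenever $st\neq0$.

\subsection{A torus in the stable locus.}
For $0<r<1$, consider the solid torus
$\TT_r=\{|s|=r,\ |t|\leq r\}\subset\Delta^2$. Its boundary
$\partial\TT_r=\{|s|=|t|=r\}$ is sent by $\psi$ into $\M^s$.

\begin{lemma}\label{torus}
The map $\psi:\partial\TT_r\to\M^s$ has no continuous extension
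$\TT_r\to\M^s$.
\end{lemma}

\begin{proof}
The space $\TT_r$ is homotopy equivalent to a circle and $PGL(N)$ is
connected, so every principal $PGL(N)$-bundle on $\TT_r$ is trivial.
If an extension existed, property (a) would therefore give a
continuous map $\lambda:\partial\TT_r\to R$ with $q\circ\lambda=\psi$.
Again by (a), there is then a unique continuous map $h:\R^2\to PGL(N)$
such that
$$
\varphi\bigl(\sqrt r\,e^{\pi ia},\sqrt r\,e^{\pi ib}\bigr)
=\lambda\bigl(re^{2\pi ia},re^{2\pi ib}\bigr)\cdot h(a,b).
$$
By \eqref{equiv}, we have $h(a+1,b)=h(a,b)A$ and $h(a,b+1)=h(a,b)B$.

Lift $h$ to a continuous map $\wt h:\R^2\to SL(N)$. The matrix
$\wt h(a,b)^{-1}\wt h(a+1,b)$ varies continuously in the finite set of
scalar multiples of $A$ with determinant $1$, so it is a constant
$\wt A$. Likewise $\wt h(a,b)^{-1}\wt h(a,b+1)$ is a constant multiple
$\wt B$ of $B$. Going from $(0,0)$ to $(1,1)$ in two ways, we find
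$$
\wt A\wt B=\wt h(0,0)^{-1}\,\wt h(1,1)=\wt B\wt A.
$$
This is impossible, because $AB=-BA$.
\end{proof}

\section{Non-existence of resolutions}\label{res.sec}

\begin{proof}[Proof of Proposition~\ref{divisor}]
The map $\wt\psi=\rho^{-1}\circ\psi$ is holomorphic on $\{st\neq0\}$.
The closure of its graph is an irreducible component of
$\Delta^2\times_UX$, and so it is analytic and proper over $\Delta^2$.
In other words, $\wt\psi$ is a meromorphic map from $\Delta^2$ to $X$.
A meromorphic map on a smooth surface is holomorphic outside a
discrete set \cite{Re}. Choose $r$ so that no point of this set has
$|s|=r$. We obtain a smooth map
$$
\wt\psi:\TT_r\to X,\qquad \wt\psi(\partial\TT_r)\cap Z=\emptyset.
$$

Suppose that $Z$ contains no hypersurface. Then $Z$ is a closed set
which is a finite union of locally closed submanifolds of real
codimension at least $4$. Since $\TT_r$ has real dimension $3$, the
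transversality theorem allows us to perturb $\wt\psi$, without
changing it on $\partial\TT_r$, so that its image avoids $Z$.
Composing the perturbed map with $\rho$, we get a map $\TT_r\to\M^s$
equal to $\psi$ on the boundary. This contradicts Lemma~\ref{torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho:X\to U$ be a resolution compatible with $\Omega$. Since
$\rho^*\Omega$ is non-degenerate, $\rho$ is a local isomorphism over
$U\cap\M^s$. Being proper and bimeromorphic, it is an isomorphism
there. By Proposition~\ref{divisor}, $Z$ contains an irreducible
hypersurface $D$. The restriction of a symplectic form to a hyperplane
has one-dimensional kernel, so on the smooth part of $D$ our form has
rank $8k-8$. Proposition~\ref{rank} gives $8k-8\leq4k$, that is,
$k\leq2$. This proves the first claim.

Now let $\rho:X\to\M$ be a resolution carrying some holomorphic
symplectic form $\omega'$, and let $\omega$ be the extension of
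$\rho^*\Omega$ given by Proposition~\ref{rank}. The ratio
$\omega^{4k-3}/(\omega')^{4k-3}$ is a holomorphic function on the
compact manifold $X$, hence locally constant. It is nonzero on a dense
open set, and therefore everywhere. Thus $\rho$ is compatible with
$\Omega$, which the first claim excludes.
\end{proof}

\section{The Mukai form along a divisor}\label{form.sec}

It remains to prove Proposition~\ref{rank}. We first recall how
$\Omega$ is constructed; see \cite[\S\S10.1, 10.3, 10.4]{HL}. Fix a
symplectic form $\sigma$ on $S$. Let $\E$ be a flat family of sheaves
on $S$, stable or not, parametrized by a complex manifold $T$. (Ours
will be holomorphic pullbacks of the universal families on Quot
schemes.) The Kodaira--Spencer maps $\kappa:T_tT\to\Ext^1(\E_t,\E_t)$
define a holomorphic $2$-form on $T$,
$$
\Omega_\E(\xi,\xi')=\int_S\sigma\wedge
\tr\bigl(\kappa(\xi)\circ\kappa(\xi')\bigr).
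$$
It commutes with base change, and for a family of stable sheaves in
$\M^s$ it is the pullback of $\Omega$. By the formula, its rank at $t$
is at most $\dim\Ext^1(\E_t,\E_t)$. Up to a universal constant,
$\Omega_\E$ is obtained by pairing $\sigma$ with the K\"unneth
component in $H^2(\calo_S)\otimes H^0(\Omega^2_T)$ of the Chern
character $\mathrm{ch}_2(\E)\in H^2(\Omega^2_{S\times T})$, defined by
the Atiyah class. The Chern character is additive, so for an exact
sequence $0\to\F'\to\E\to\F''\to0$ of flat families we have
\begin{equation}\label{add}
\Omega_\E=\Omega_{\F'}+\Omega_{\F''}.
\end{equation}

We also use Sard's theorem in its analytic form \cite{Re}: if a
holomorphic map from a second countable reduced complex space onto an
irreducible one is given, then on some irreducible component of the
source it is a submersion at the general point.

\begin{lemma}\label{strict}
Let $\E$ be the family induced by a holomorphic map $T\to R$ from a
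connected manifold. If no $\E_t$ is stable, then $\Omega_\E$ has rank
at most $4k$ on some nonempty open subset of $T$.
\end{lemma}

\begin{proof}
Each $\E_t$ has a quotient with the same Hilbert polynomial as
$\I_\z$. So the relative Quot scheme of such quotients, pulled back
from $R$, maps onto $T$. By Sard's theorem it has a section over a
nonempty open set. There we get an exact sequence
$0\to\F'\to\E\to\F''\to0$ of flat families.

The sheaves $\F'_t$ and $\F''_t$ have rank one, and they are
torsion-free because $\E_t$ is semistable. So each has the form
$\I_\w\otimes L$, with $L$ a line bundle and $\w$ of some finite
length $l$. Comparing Hilbert polynomials gives $L\cdot H=0$ and
$l=k+\frac12L^2$. By the Hodge index theorem $L^2\leq0$, and so
$\dim\Ext^1(\I_\w,\I_\w)=2l\leq2k$. Thus both summands in \eqref{add}
have rank at most $2k$.
\end{proof}

To apply this, we need a family of sheaves along $D$. The following
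form of the usual semistable reduction argument provides one on a
branched cover. Put $d=\dim X$.

\begin{lemma}\label{cover}
Let $\rho:X\to U$ be a resolution, and let $D\subset Z$ be an
irreducible hypersurface of $X$. There are a coordinate polydisc
$\Delta^d\subset X$, in which $Z$ and $D$ are both given by $t_1=0$,
and an integer $e\geq1$, such that the composition of $\rho$ with
$$
\nu:\Delta^d\to\Delta^d,\qquad
\nu(s,t_2,\dots,t_d)=(s^e,t_2,\dots,t_d),
$$
lifts to a holomorphic map $\Delta^d\to R$.
\end{lemma}

\begin{proof}
The closure of $(X\setminus Z)\times_\M R$ in $X\times_\M R$ is a
union of irreducible components. Let $Y$ be its normalization, and let
$\eta:Y\to X$ be the projection. This map is surjective. Indeed, write
a given point of $X$ as a limit of points $x_j\notin Z$, use property
(b) of Subsection~\ref{git} to lift each $\rho(x_j)$ to the compact
set $K$, and pass to a convergent subsequence.

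No component of $Y$ maps into $Z$, so $\eta^{-1}(D)$ has pure
codimension one in $Y$. By Sard's theorem, one of its components $D'$
is generically submersive over $D$. A normal space is smooth in
codimension one. Hence at a general point $y\in D'$, the space $Y$ and
the reduced hypersurface $\eta^{-1}(D)$ are smooth, $\eta(y)$ is a
smooth point of $Z$, and $D'\to D$ is a submersion.

Take coordinates $t_1,\dots,t_d$ centered at $\eta(y)$ with
$Z=\{t_1=0\}$. Then $\eta^*t_1=s^e$ for some $e\geq1$ and a suitable
local equation $s$ of $D'$. The functions
$s,\eta^*t_2,\dots,\eta^*t_d$ are part of a coordinate system centered
at $y$. Setting the other coordinates to zero and rescaling, we obtain
a polydisc in $Y$ on which $\eta$ equals $\nu$. Its projection to $R$
is the required lift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank}]
Since $\Omega$ is algebraic, $\rho^*\Omega$ is a meromorphic form on
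$X$, and its polar set is a union of hypersurfaces contained in $Z$.
Let $D\subset Z$ be any irreducible hypersurface of $X$.
Lemma~\ref{cover} gives a family $\E$ over $\Delta^d$, and
$\Omega_\E=\nu^*\rho^*\Omega$ where $s\neq0$. The holomorphic form
$\Omega_\E$ is therefore invariant under multiplication of $s$ by
$e$-th roots of unity. So its power series involves $s$ only through
$s^e$ and $s^{e-1}ds$, which means that $\Omega_\E=\nu^*\omega$ for a
holomorphic form $\omega$ extending $\rho^*\Omega$. Thus no $D$ is a
pole, and $\rho^*\Omega$ extends to all of $X$.

Finally, $\nu$ identifies $T=\{s=0\}$ with an open subset of $D$, and
$\omega|_T$ with $\Omega_{\E|_{S\times T}}$. None of the sheaves
parametrized by $T$ is stable. By Lemma~\ref{strict}, the form
$(\omega|_D)^{2k+1}$ vanishes on a nonempty open subset of the smooth
part of $D$. That smooth part is connected, so the form vanishes on
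all of it.
\end{proof}

\begin{remark}
Proposition~\ref{rank} can be checked against an explicit resolution.
At a smooth point of $D$ it shows that $\omega$, as a form on $X$, has
rank at most $4k+2$, and so a kernel of dimension at least $4k-8$. Its
Pfaffian therefore vanishes along $D$ to order at least $2k-4$. The
three exceptional divisors of Kirwan's desingularization have
discrepancies $6k-7$, $2k-4$ and $4k-6$ (see \cite{OG} and
\cite[\S3]{CK}), so the bound is attained.
\end{remark}

\end{document}
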